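\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
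\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Discrete harmonic maps in higher rank]
{Discrete harmonic maps and higher Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kajigaya and Tanaka showed that a finite weighted graph filling a closed surface
of genus at least two has least Dirichlet energy in exactly one hyperbolic
structure. We prove that this structure is still the only minimizer among all
convex real projective structures, and that it accounts for all minimizers among
maximal representations into $\SO_0(2,n)$. The graph need not be embedded, and we
determine the homotopy classes for which a minimizer exists. In arbitrary rank,
we prove that the same structure is a strict local minimizer in every Hitchin
component, and that it is the unique global minimizer there for fine Delaunay
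graphs.
\end{abstract}

\maketitle

\section{Introduction}

A closed Riemann surface of genus at least two can be uniformized by minimizing
an energy: among all marked hyperbolic surfaces, the conformal one receives the
harmonic map of least energy. By the work of Hitchin \cite{Hit}, the answer does
not change when the Teichm\"uller space is enlarged to the Hitchin component of
a split real Lie group (see also \cite{Li}). Kajigaya and Tanaka \cite{KT} found
a discrete form of the first statement, in which a weighted graph replaces the
Riemann surface. This article is about the discrete form of the second.

Let $S$ be a closed oriented surface of genus at least two, with fundamental
group $\Gamma$ and Teichm\"uller space $\Tc(S)$. Let $X$ be a finite graph with
a weight $m_e>0$ on each unoriented edge $e\cong[0,1]$. A piecewise smooth map
$h$ from $X$ to a Riemannian manifold has \emph{energy}
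\[
E(h):=\sum_e m_e\int_0^1|h_e'(t)|^2\,dt .
\]
Fix a continuous map $f:X\to S$. For a hyperbolic metric $\sigma$ on $S$, let
$\Ec(\sigma)$ be the least energy of a map $X\to(S,\sigma)$ homotopic to $f$.
The main theorem of \cite{KT}, in its general form, says that $\Ec$ has exactly
one minimum point in $\Tc(S)$ if $X$ is connected and $f$ is surjective on
fundamental groups. This includes embeddings whose complementary regions are
disks.

We enlarge the class of competitors. Let $G$ be a connected semisimple Lie group
with finite center and no compact factor, let $N$ be its symmetric space, and
let $\iota:\PSL_2(\R)\to G$ be an embedding. Fix an $\iota$-invariant totally
geodesic hyperbolic plane $\Hy\subset N$, and scale the Killing metric of $N$ so
that $\Hy$ has curvature $-1$. Let $\wt X\to X$ be the pull-back by $f$ of the
universal covering $\wt S\to S$. For $\rho\in\Hom(\Gamma,G)$ we put
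\[
\Ec(\rho):=\inf\{E(h)\ :\ h:\wt X\to N\text{ is $\rho$-equivariant}\},
\]
where the energy is summed over one lift of each edge. We call $\rho$
\emph{Fuchsian over $\sigma$} if there is a $\rho$-equivariant isometry from
$(\wt S,\sigma)$ onto a $G$-translate of $\Hy$. In that case
$\Ec(\rho)=\Ec(\sigma)$. The question is whether a representation that is not
Fuchsian can do as well as the best hyperbolic metric.

Let $\Rc$ denote one of the following sets, where $\iota$ is the standard
inclusion of $\SO_0(2,1)\cong\PSL_2(\R)$:
\begin{itemize}
\item the Hitchin representations into $\SL_3(\R)$, which are the holonomies of
the convex real projective structures on $S$ \cite{CG};
\item the maximal representations into $\SO_0(2,n)$, for some $n\ge2$.
\end{itemize}
We say that $f$ \emph{weakly fills} $S$ if no map homotopic to $f$ avoids an
essential simple closed curve. The maps considered in \cite{KT} have this
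property.

\begin{theorem}\label{Thm:main}
Let $X$ be a finite weighted graph, not necessarily connected, and let
$f:X\to S$ be a continuous map that is not null-homotopic. The following are
equivalent:
\begin{itemize}
\item[(i)] $f$ weakly fills $S$;
\item[(ii)] $\Ec$ attains its minimum on $\Tc(S)$;
\item[(iii)] $\Ec$ attains its minimum on $\Rc$.
\end{itemize}
When they hold, the minimum point $[\sigma_0]\in\Tc(S)$ is unique, and
$\rho\in\Rc$ is a minimum point if and only if it is Fuchsian over $\sigma_0$.
In particular, exactly one marked convex real projective structure on $S$ has
least energy, and it is the hyperbolic structure $[\sigma_0]$.
\end{theorem}

Discrete harmonic maps to a fixed surface go back to Colin de Verdi\`ere
\cite{CdV}. Kotani and Sunada \cite{KS} minimized also over the metric in the
case of flat tori. The proof in \cite{KT} uses Weil-Petersson convexity, after
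Wolpert \cite{Wolpert} and Yamada \cite{Yam}. Lam \cite{Lam} then identified the
optimal realization of a cell decomposition as a weighted Delaunay
decomposition. In higher rank, the closest results concern translation lengths.
Tholozan \cite{Tho} for $\SL_3(\R)$, and Collier, Tholozan and Toulisse
\cite{CTT} for $\SO_0(2,n)$, proved that every $\rho\in\Rc$ has length spectrum
at least that of some Fuchsian representation. See Gupta \cite{Gup} for recent
results on lengths in other Hitchin components. Such comparisons apply directly
when $X$ is a union of circles, but they do not control a graph at its branching
vertices.

Our approach is to contract the whole symmetric space. For each $\rho\in\Rc$ we
construct an equivariant $1$-Lipschitz map from $N$ onto a hyperbolic plane, with
Lipschitz constant less than $1$ unless $\rho$ is Fuchsian
(Theorem~\ref{Thm:contraction}). It shortens all edges of all graphs at once,
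and it implies the two length comparisons above. As in \cite{Tho,CTT}, the
hyperbolic plane is obtained by uniformizing an affine sphere or a maximal
surface. Related fibrations over these surfaces, of flag domains and of
symmetric spaces, appear in \cite{CTT} and in the work of Davalo \cite{Dav}; what
we add is the sharp Lipschitz bound. The case of $\SO_0(2,2)$ also gives the
uniqueness of $[\sigma_0]$ without Weil-Petersson geometry.

Our other two results hold in every rank. The first concerns the \emph{magical}
embeddings $\iota$ of Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira
\cite{BCGGO}, recalled in Definition~\ref{Def:magical}. They occur in the split
groups (the principal embedding), the Hermitian groups of tube type, the groups
$\SO_0(p,q)$ with $1<p<q$, and four exceptional quaternionic groups.

\begin{theorem}\label{Thm:local}
Let $X$ be connected, let $f$ weakly fill $S$, and assume that $f_*\pi_1(X)$ is
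not cyclic. Let $\iota$ be magical, and let $\rho_0$ be Fuchsian over the minimum
point $\sigma_0$. Then $\Ec(\rho)\ge\Ec(\sigma_0)$ for all $\rho$ in a
neighborhood of $\rho_0$ in $\Hom(\Gamma,G)$, with equality only if $\rho$ is
Fuchsian over $\sigma_0$.
\end{theorem}

The hypotheses on $f$ hold in the setting of \cite{KT}. In the next statement, an
\emph{$\varepsilon$-net} is a maximal $\varepsilon$-separated set, and its
Delaunay graph carries the canonical weights of \cite{Lam}, given in
\eqref{Eq:weights}.

\begin{theorem}\label{Thm:Delaunay}
Let $G$ be a split simple adjoint group with its principal embedding, and let
$\sigma_0$ be any hyperbolic metric on $S$. For every sufficiently small
$\varepsilon>0$ and every $\varepsilon$-net of $(S,\sigma_0)$, the energy of the
Delaunay graph has a unique minimum point on the Hitchin component of $G$, up to
conjugation. It is the Fuchsian representation over $\sigma_0$.
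\end{theorem}

One would like to know that the minimum in Theorem~\ref{Thm:local} is global on
the component of $\rho_0$, for every graph and every magical embedding. We do not
prove this. In particular, for the Hitchin component of $\PSL_n(\R)$ with
$n\ge4$, our global result covers only the graphs of
Theorem~\ref{Thm:Delaunay}.

In Section~\ref{Sec:energy} we state the contraction and properness theorems and
deduce Theorem~\ref{Thm:main} from them. They are proved in
Sections~\ref{Sec:contraction} and~\ref{Sec:proper}. Section~\ref{Sec:local}
contains the proof of Theorem~\ref{Thm:local}. Section~\ref{Sec:examples} gives
examples and proves Theorem~\ref{Thm:Delaunay}. The Appendix contains an estimate
for the speed of a curve in $N$.

\section{The energy functional on spaces of representations}\label{Sec:energy}

\subsection{Equivariant discrete harmonic maps}\label{Sec:harmonic}

We use the following standard facts; see \cite{KS} and \cite[Section 2.1 and
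Appendix A]{KT}. In a target of nonpositive curvature, the energy is convex along
geodesic homotopies. An equivariant map minimizes the energy if and only if it is
\emph{harmonic}: its edges are geodesics of constant speed, and the
\emph{balanced condition} $\sum m_eh_e'(0)=0$ holds at every vertex, the sum being
over the edges leaving that vertex. For a closed hyperbolic surface as target,
every homotopy class contains a harmonic map.

The $\Gamma$-equivariant maps $\wt X\to\wt S$ are the lifts of the maps homotopic
to $f$. If $\rho$ is Fuchsian over $\sigma$, the nearest point projection of $N$
to the invariant plane is equivariant and $1$-Lipschitz, which gives
$\Ec(\rho)=\Ec(\sigma)$. Since $\sigma'\le L^2\sigma$ implies
$\Ec(\sigma')\le L^2\Ec(\sigma)$, the function $\Ec$ is continuous on $\Tc(S)$.
Finally, let $c$ be a closed edge path of $X$, and let $\ell_\sigma(f(c))$ be the
least length in the free homotopy class of $f(c)$. Each edge of a harmonic map has
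length at most $(\Ec(\sigma)/m_e)^{1/2}$, so
\begin{equation}\label{Eq:length}
\ell_\sigma(f(c))\le C_c\,\Ec(\sigma)^{1/2}
\end{equation}
with $C_c$ independent of $\sigma$. In particular $\Ec>0$ on $\Tc(S)$ unless $f$
is null-homotopic.

\subsection{Minimizers of the energy functional}

Theorem~\ref{Thm:main} follows from two statements.

\begin{theorem}\label{Thm:contraction}
For every $\rho\in\Rc$ there are a hyperbolic metric $\sigma$ on $S$, a constant
$\lambda\le1$, and a smooth $\lambda$-Lipschitz map $F:N\to(\wt S,\sigma)$ such
that $F\circ\rho(\gamma)=\gamma\circ F$ for all $\gamma\in\Gamma$. If $\rho$ is
not Fuchsian, one can take $\lambda<1$.
\end{theorem}

\begin{theorem}\label{Thm:proper}
If $f$ weakly fills $S$, then $\Ec$ is proper on $\Tc(S)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $\rho\in\Rc$ be non-Fuchsian, and take $\sigma,\lambda,F$ from
Theorem~\ref{Thm:contraction}. For every $\rho$-equivariant $h$ we have
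$E(F\circ h)\le\lambda^2E(h)$. Hence
\begin{equation}\label{Eq:strict}
\Ec(\rho)\ge\lambda^{-2}\Ec(\sigma)>\Ec(\sigma).
\end{equation}
On the other hand, $\Rc$ contains a Fuchsian representation over each hyperbolic
metric. So $\Ec$ has the same infimum on $\Rc$ and on $\Tc(S)$, and its minimum
points in $\Rc$ are exactly the Fuchsian representations over its minimum points
in $\Tc(S)$. This proves that (ii) and (iii) are equivalent. In $\SL_3(\R)$, the
stabilizer of $\Hy$ is $\SO(2,1)$, the full isometry group of $\Hy$. Thus the
Fuchsian representation over a given metric is unique up to conjugation.

Next let $[\sigma_1]\neq[\sigma_2]$ in $\Tc(S)$. Lift their holonomies to
$\SL_2(\R)$. The pair defines a maximal representation $\rho$ into
$\SO_0(2,2)=(\SL_2(\R)\times\SL_2(\R))/\pm1$. Here $N$ is the product of two
hyperbolic planes, with one half of the product metric, and $\Hy$ is the diagonal.
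Therefore $\Ec(\rho)=\frac12(\Ec(\sigma_1)+\Ec(\sigma_2))$. A translate of $\Hy$
is the graph of an isometry, so $\rho$ is not Fuchsian. By \eqref{Eq:strict},
$[\sigma_1]$ and $[\sigma_2]$ are not both minimum points. Thus $\Ec$ has at most
one minimum point in $\Tc(S)$.

Theorem~\ref{Thm:proper} shows that (i) implies (ii). If (i) fails, some map
homotopic to $f$ avoids an essential annulus, and $\Ec$ is invariant under the
Dehn twist in that annulus. A minimum point, being unique, would be fixed by the
twist. Dehn twists have no fixed point in $\Tc(S)$, so (ii) fails.
\end{proof}

\begin{remark}
The map $F$ does not depend on the graph. Inequality \eqref{Eq:strict} therefore
holds also for the Dirichlet energy of maps from a closed Riemannian manifold,
which is the setting of \cite{Yam}.
\end{remark}

\section{Contraction of the symmetric space}\label{Sec:contraction}

\begin{proposition}\label{Prop:fibration}
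For every $\rho\in\Rc$ there are a Riemannian metric $g$ on $S$ with curvature
$K_g\ge-1$ and a smooth equivariant $1$-Lipschitz map $F:N\to(\wt S,g)$. If
$K_g\equiv-1$, then $\rho$ is Fuchsian.
\end{proposition}

We prove this for the two families in turn.

\subsection{Convex projective structures}

For $G=\SL_3(\R)$, the space $N$ consists of the inner products $Q$ on $\R^3$ of
determinant one. A tangent vector at $Q$ has the form $\dot Q=Q(A\,\cdot,\cdot)$
with $A$ traceless and $Q$-symmetric. For a unit vector tangent to $\Hy$, the
eigenvalues of $A$ are $2,0,-2$. So our normalization is
$|\dot Q|^2=\frac18\tr A^2$.

We use the following facts \cite{CG,CY,Lof,Lab}. A Hitchin representation $\rho$
preserves a hyperbolic affine sphere $\Sigma\subset\R^3$ centered at $0$, and
$\Sigma$ is equivariantly diffeomorphic to $\wt S$. It is the boundary of a closed
convex set that does not contain $0$. For tangent vector fields $\xi,\eta$ on
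$\Sigma$, the ordinary derivative at $x\in\Sigma$ satisfies
\begin{equation}\label{Eq:Blaschke}
\partial_\xi\eta-g(\xi,\eta)\,x\in T_x\Sigma ,
\end{equation}
where $g$ is an invariant Riemannian metric, the Blaschke metric. By Wang's
equation, $K_g+1$ is a positive multiple of the squared norm of the Pick
differential. If the Pick differential vanishes identically, then $\Sigma$ is a
sheet of a hyperboloid and $\rho$ is Fuchsian.

For $Q\in N$, let $F(Q)$ be the point $x\in\Sigma$ nearest to $0$ in the norm
$|\cdot|_Q$. It is unique by convexity, depends continuously on $Q$, and satisfies
$Q(x,T_x\Sigma)=0$. The map $F$ is equivariant. By \eqref{Eq:Blaschke}, the
Hessian of $\frac12|\cdot|_Q^2$ on $\Sigma$ at $x$ is $Q+|x|_Q^2\,g$, which is
positive definite. So $F$ is smooth by the implicit function theorem.

Let $\xi=dF(\dot Q)$, and extend $\xi$ to a tangent vector field. Differentiating
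the equation $Q(x,\xi)=0$ and using \eqref{Eq:Blaschke}, we get
\[
Q(Ax,\xi)+|\xi|_Q^2+g(\xi,\xi)\,|x|_Q^2=0 .
\]
Let $a_+$ and $a_-$ be the largest and the smallest eigenvalue of $A$. Since $x$
and $\xi$ are $Q$-orthogonal, we may replace $A$ in the first term by
$A-\frac12(a_++a_-)$. It follows that
\[
2\,|\xi|_g|x|_Q|\xi|_Q\le|\xi|_Q^2+|\xi|_g^2|x|_Q^2
\le\tfrac12(a_+-a_-)\,|x|_Q|\xi|_Q .
\]
Therefore
\[
|\xi|_g^2\le\tfrac1{16}(a_+-a_-)^2\le\tfrac18(a_+^2+a_-^2)\le|\dot Q|^2 ,
\]
which proves Proposition~\ref{Prop:fibration} for $\SL_3(\R)$.

\subsection{Maximal representations}

For $G=\SO_0(2,n)$, the space $N$ consists of the positive definite $2$-planes $P$
in $\R^{2,n}$. A tangent vector at $P$ is a linear map $B:P\to P^\perp$. The plane
$\Hy$ consists of those $P$ that lie in $\R^{2,1}$. So our normalization is
$|B|^2=-\sum_i\la Bp_i,Bp_i\ra$, where $p_1,p_2$ is an orthonormal basis of $P$.

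By \cite[Theorem 8]{CTT}, which for $n=2$ is due to \cite{BBZ}, a maximal
representation $\rho$ admits an equivariant spacelike embedding of $\wt S$, with
zero mean curvature, into the space of negative lines of $\R^{2,n}$. Lift it to a
map $x:\wt S\to\R^{2,n}$ with $\la x,x\ra=-1$; the lift is equivariant up to sign.
The induced metric $g$ is $\Gamma$-invariant, hence complete. The normal bundle is
negative definite and the second fundamental form $\mathrm{II}$ is traceless. In
an orthonormal frame, the Gauss equation therefore reads
\[
K_g=-1-\la\mathrm{II}_{11},\mathrm{II}_{11}\ra
-\la\mathrm{II}_{12},\mathrm{II}_{12}\ra\ge-1 .
\]
If $K_g\equiv-1$, the surface is totally geodesic. It then spans an invariant copy
of $\R^{2,1}$, and $\rho$ is Fuchsian.

Given $P\in N$, let $\mathrm{pr}_P$ be the orthogonal projection to $P$. As
$P^\perp$ is negative definite,
\begin{equation}\label{Eq:expand}
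g(\xi,\xi)\le|\mathrm{pr}_P\,dx(\xi)|^2\qquad\text{for all }\xi\in T\wt S .
\end{equation}
Since $g$ is complete, $\mathrm{pr}_P\circ x:\wt S\to P$ is a covering, hence a
diffeomorphism. Let $F(P)$ be the unique point $z$ with $x(z)\perp P$. The map $F$
is equivariant, and it is smooth by the implicit function theorem.

Let $\xi=dF(B)$. Differentiating the condition $x\perp P$ gives
$\la dx(\xi),p_i\ra=-\la x,Bp_i\ra$. Now $x$ is a unit vector of the definite space
$P^\perp$. By \eqref{Eq:expand} and the Cauchy-Schwarz inequality,
\[
g(\xi,\xi)\le\sum_{i}\la x,Bp_i\ra^2\le|B|^2 .
\]
This completes the proof of Proposition~\ref{Prop:fibration}.

\begin{proof}[Proof of Theorem~\ref{Thm:contraction}]
We apply the argument of the Ahlfors-Schwarz lemma \cite{Ahl}. Take $g$ and $F$ from
Proposition~\ref{Prop:fibration}, and write $g=e^{2v}\sigma$ with $\sigma$
hyperbolic. The inequality $K_g\ge-1$ becomes $\Delta_\sigma v\le e^{2v}-1$.
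Evaluating at a minimum of $v$ gives $v\ge0$. Then $\Delta_\sigma v\le Cv$ for some
constant $C$, and by the strong maximum principle either $v>0$ everywhere or
$v\equiv0$. In the second case $\rho$ is Fuchsian. We take
$\lambda=e^{-\min v}$.
\end{proof}

\section{Properness of the energy functional}\label{Sec:proper}

We reduce to a known fact: if finitely many closed geodesics cut $S$ into disks,
then the sum of their lengths is a proper function on $\Tc(S)$ \cite{Ker,Bon}.

\begin{proof}[Proof of Theorem~\ref{Thm:proper}]
Fix a hyperbolic metric, and consider the closed geodesics homotopic to the images
of closed paths of $X$. There is at least one. Any finite set of them fills an
essential subsurface, obtained from a regular neighborhood of their union by adding
the complementary disks. An increasing sequence of such subsurfaces is eventually
constant up to isotopy. So there are closed paths $c_1,\dots,c_r$ whose subsurface
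$S'$ contains, up to homotopy, the image of every closed path.

Suppose that $S'$ has a boundary curve $\beta$, and let $X^0$ be a component of $X$.
Every element of $f_*\pi_1(X^0)$ has intersection number zero with $\beta$, so it
fixes a vertex of the tree dual to the lifts of $\beta$. This group is finitely
generated, and hence it has a global fixed vertex \cite[I.6.5]{Ser}. Thus
$f|_{X^0}$ is homotopic to a map into $S\setminus\beta$. Since this holds for every
component, $f$ does not weakly fill $S$, a contradiction.

Hence $S'=S$, and $\sum_i\ell_\sigma(f(c_i))$ is proper. By \eqref{Eq:length}, so is
$\Ec$.
\end{proof}

\section{Local minimality in arbitrary rank}\label{Sec:local}

Let $\rho_0$ be Fuchsian over $\sigma_0$. After a conjugation we identify
$(\wt S,\sigma_0)$ with $\Hy$. In this section, $c$ and $C$ denote positive
constants that depend on $\rho_0$ but not on the graph.

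\subsection{Harmonic forms along the Fuchsian plane}

Let $\fg$ be the Lie algebra of $G$, and $\fs\subset\fg$ that of the image of
$\iota$. Each $z\in\Hy$ gives a Cartan decomposition $\fg=\fk_z\oplus\fp_z$. Let
$\la\cdot,\cdot\ra$ be the multiple of the Killing form that defines the metric of
$N$. Reversing its sign on $\fk_z$ gives a norm $|\cdot|$, and $\|\cdot\|$ denotes
the corresponding supremum norm. We identify $T_z\Hy$ with $\fs\cap\fp_z$, and write
$\phi$ for this identification, viewed as a $\fg$-valued $1$-form. There is a unique
$J=J_z\in\fs\cap\fk_z$ such that, for every positive orthonormal basis $e_1,e_2$ of
$T_z\Hy$,
\begin{equation}\label{Eq:brackets}
[J,e_1]=e_2,\qquad[J,e_2]=-e_1,\qquad[e_1,e_2]=-J,\qquad\la J,J\ra=-1 .
\end{equation}
As an $\fs$-module, $\fg=\fc\oplus W$ with $W=\bigoplus_{k\ge1}W_k$. Here $\fc$ is
the centralizer of $\fs$, and $W_k$ is a sum of $n_k$ irreducible modules of
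dimension $2k+1$. This decomposition is orthogonal and invariant under
$\rho_0(\Gamma)$ and under the Cartan involutions.

\begin{definition}\label{Def:magical}
The embedding $\iota$ is \emph{magical} if $\fc\subset\fk_z$ and, for each $k\ge1$,
the eigenspaces of $\ad J$ in $W_k\otimes\C$ with eigenvalues $\pm ik$ lie in
$\fp_z\otimes\C$.
\end{definition}

This is the condition of \cite{BCGGO}, written in terms of the real form. The
principal embedding satisfies it, with $\fc=0$ \cite[Proposition 6.1]{Hit}. We assume
from now on that $\iota$ is magical.

We regard $\fg$, $\fs$ and $W_k$ as flat bundles over $S$ by means of $\Ad\rho_0$.
The flat connection is $D=\nabla+\ad\phi$, where $\nabla$ preserves $\fk$, $\fp$,
$J$ and the norm, and $\ad\phi$ is symmetric. By the elliptic $W^{1,p}$ estimate
with $p>2$, the coexact part in the Hodge decomposition of a $1$-form $b$ satisfies
\begin{equation}\label{Eq:elliptic}
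\|b_{\rm coexact}\|\le C\|Db\| .
\end{equation}
The next lemma rests on the classical Eichler-Shimura description of harmonic forms
(see \cite{MM}).

\begin{lemma}\label{Lem:harmonic}
Every harmonic $1$-form $\alpha$ with values in $W$ takes values in $\fp$. The
$\fs$-component of $[\alpha(e_1),\alpha(e_2)]$ is $\psi J$, where
$\psi\ge\frac12|\alpha|^2$.
\end{lemma}

\begin{proof}
Let $L_k\subset W_k\otimes\C$ be the subbundle on which $\ad J=-ik$. By
\eqref{Eq:brackets}, $\ad J=i$ on $T^{1,0}S$. So $(L_k,\nabla)$ is the tensor product
of the $k$-th power of the canonical bundle and a flat unitary bundle of rank $n_k$.

Let $\omega$ be a holomorphic $(1,0)$-form with values in $L_k$. Then
$d^\nabla\omega=0$. Also $[\phi\wedge\omega]=0$, because $\phi^{0,1}$ lowers the
weight and $L_k$ has the lowest weight. Since $*\omega=-i\omega$, the form $\omega$
is $D$-closed and $D$-coclosed. By the Riemann-Roch theorem, the harmonic forms
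$\omega+\bar\omega$ make up a real vector space of dimension at least
$(2k+1)n_k|\chi(S)|$.

Each $\rho_0(\gamma)$ is the product of a transvection along the axis of $\gamma$ and
a commuting elliptic element. So a vector fixed by $\Gamma$ is fixed by all these
transvections, and lies in $\fc$. Thus $H^0(S,W_k)=0$, and $H^2(S,W_k)=0$ by duality.
It follows that $\dim H^1(S,W_k)=(2k+1)n_k|\chi(S)|$. Hence the $W_k$-component
$\alpha_k$ of $\alpha$ has the form $\omega+\bar\omega$.

By Definition~\ref{Def:magical}, $\alpha$ takes values in $\fp$. Moreover
$[J,\alpha_k(e_1)]=-k\,\alpha_k(e_2)$ and $|\alpha_k(e_1)|=|\alpha_k(e_2)|$. The
bracket $[\alpha(e_1),\alpha(e_2)]$ lies in $\fk$, so its $\fs$-component is $\psi J$
with
\[
\psi=-\la[J,\alpha(e_1)],\alpha(e_2)\ra=\sum_kk\,|\alpha_k(e_2)|^2
\ge\tfrac12|\alpha|^2 .\qedhere
\]
\end{proof}

Now suppose that $\sigma_0$ minimizes $\Ec$ on $\Tc(S)$, and put $E_0=\Ec(\sigma_0)$.
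Let $h_0:\wt X\to\Hy$ be an equivariant harmonic map, with edge lengths $\ell_e$. On
an edge with $\ell_e>0$, let $t\in[0,\ell_e]$ be the arc length of $h_0$ and $u$ its
unit tangent vector. Let $\mu$ be the measure on $X$ equal to $m_e\ell_e\,dt$ on such
edges and to zero on the others. Its mass is $E_0$. For a $\fg$-valued $1$-form $b$ on
$S$, put
\[
\Lc(b):=\int_X\la b(u),u\ra\,d\mu .
\]
This depends only on the $\fs$-component of $b$, and $|\Lc(b)|\le E_0\|b\|$.

The operator $(2-\Delta)^{-1}$ in the next lemma is the one that appears in the second
variation formulas of \cite{Wolf,Yam,KT}.

\begin{lemma}\label{Lem:L}
Let $b$ be a $1$-form with values in $\fs$, let $\psi$ be a smooth function on $S$, and
let $v=(2-\Delta)^{-1}\psi$. Then
\[
\Big|\Lc(b)-\int_Xv\circ h_0\,d\mu\Big|\le CE_0\,\|Db(e_1,e_2)+\psi J\| .
\]
\end{lemma}

\begin{proof}
We first show that $\Lc(b)=0$ when $Db=0$. In that case the connection
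$D+\tau\ad b$ is flat up to $O(\tau^2)$. This means that the coframe
$\phi+\tau b_\fp$ and the connection $\nabla+\tau\ad b_\fk$ satisfy the structure
equations of curvature $-1$ up to $O(\tau^2)$. So the metric
$g_\tau=|\phi+\tau b_\fp|^2$ has curvature $-1+O(\tau^2)$. By the maximum principle,
the hyperbolic metric in its conformal class is $(1+O(\tau^2))g_\tau$. The energy of
$h_0$ in that metric is $E_0+2\tau\Lc(b)+O(\tau^2)$, and it is at least $E_0$ for both
signs of $\tau$. Hence $\Lc(b)=0$.

By \eqref{Eq:elliptic}, it follows that $|\Lc(b)|\le CE_0\|Db\|$ for every
$\fs$-valued $b$. Put $b_v=v\phi+(*dv)J$, where $*dv(e_1)=-dv(e_2)$ and
$*dv(e_2)=dv(e_1)$. Using \eqref{Eq:brackets}, we find that the $\fp$-terms of $Db_v$
cancel and
\[
Db_v(e_1,e_2)=(\Delta v-2v)J=-\psi J .
\]
Since $\Lc(b_v)=\int v\circ h_0\,d\mu$, the lemma follows by applying the bound to
$b-b_v$.
\end{proof}

\subsection{A lower bound for the energy}\label{Sec:lower}

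For $\rho$ close to $\rho_0$, a partition of unity gives a smooth map $\Phi:\Hy\to G$
with
\[
\Phi(\gamma z)=\rho(\gamma)\,\Phi(z)\,\rho_0(\gamma)^{-1},
\]
which tends to $1$ smoothly on compact sets as $\rho\to\rho_0$. Then
$a=\Phi^{-1}d\Phi$ is a $\fg$-valued $1$-form on $S$, and
\begin{equation}\label{Eq:flat}
Da(e_1,e_2)=-[a(e_1),a(e_2)] .
\end{equation}
We impose the Coulomb gauge $D^*a=0$. This is achieved by replacing $\Phi$ with
$\Phi\exp\zeta$ for a small section $\zeta$. Such a $\zeta$ exists by the implicit
function theorem, because $D^*D$ is invertible on the orthogonal complement of
$\ker D$. We still have $\Phi\to1$ and $\|a\|\to0$ as $\rho\to\rho_0$. Let $a'$ be the
$W$-component of $a$.

Every $\rho$-equivariant map $h:\wt X\to N$ can be written uniquely as
\[
h(x)=\Phi(z)\exp(s(x))\cdot z,\qquad z=h_0(x),\quad s(x)\in\fp_z ,
\]
and $s$ descends to a section over $X$. Put $\Xi=\ad s\,\coth(\ad s)-1$, a symmetric
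nonnegative operator on $\fp_z$. Let $h'$ be the derivative with respect to $t$. We
have
\begin{equation}\label{Eq:Eh}
E(h)\ge\int_X|h'|^2\,d\mu\ge\int_X(2|h'|-1)\,d\mu .
\end{equation}
Lemma~\ref{Lem:speed} in the Appendix gives $|h'|\ge|Z|\ge\la Z,u\ra$, where
\[
Z=(1+\Xi)(u+a_\fp(u))-[s,a_\fk(u)]+\nabla_us .
\]
The term $\la\nabla_us,u\ra=\frac d{dt}\la s,u\ra$ has integral zero, by the balanced
condition for $h_0$. Therefore
\begin{equation}\label{Eq:basic}
E(h)\ge E_0+2\Lc(a)+2\int_X\Big(\la\Xi u,u\ra+\la\Xi u,a_\fp(u)\ra
-\la[u,s],a_\fk(u)\ra\Big)\,d\mu .
\end{equation}

\begin{proposition}\label{Prop:tube}
There is $\delta>0$, depending only on $\rho_0$, such that $\|a\|\le\delta$ and
$\|s\|\le\delta$ imply
\[
E(h)\ge(1+c\|a'\|^2)\,E_0 .
\]
If $a'=0$, then $\rho$ is Fuchsian over $\sigma_0$.
\end{proposition}

\begin{proof}
Let $\alpha$ be the harmonic part of $a'$. Since $[\fc,\fc]\subset\fc$, equation
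\eqref{Eq:flat} gives $\|Da'\|\le C\|a\|\|a'\|$. Also $D^*a'=0$. For small $\delta$,
\eqref{Eq:elliptic} and Lemma~\ref{Lem:harmonic} then give
\begin{equation}\label{Eq:alpha}
\|a'\|\le2\|\alpha\|,\qquad\|a'_\fk\|\le\|a'-\alpha\|\le C\delta\|\alpha\| .
\end{equation}

We first estimate $\Lc(a)$. The space $[\fc,\fg]$ is orthogonal to $\fs$. So in the
$\fs$-component of the right-hand side of \eqref{Eq:flat}, we may replace $a$ with
$a'$. If $b$ is the $\fs$-component of $a$, and $\psi$ is as in
Lemma~\ref{Lem:harmonic}, we obtain
\[
\|Db(e_1,e_2)+\psi J\|\le C\delta\|\alpha\|^2 .
\]
The kernel of $(2-\Delta)^{-1}$ has a positive lower bound, and the harmonic forms make
up a finite dimensional space. Hence
$(2-\Delta)^{-1}\psi\ge c\|\alpha\|^2$ everywhere. By Lemma~\ref{Lem:L},
\[
\Lc(a)\ge(c-C\delta)\,\|\alpha\|^2E_0 .
\]

Next we estimate the integrand in \eqref{Eq:basic}. There too we may replace $a$ with
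$a'$, since $\fc\subset\fk$ and $[u,s]$ is orthogonal to $\fc$. For $|s|\le\delta\le1$
we have $\Xi\le C\delta^2$ and $\la\Xi u,u\ra\ge c\,|[u,s]|^2$. Thus
\begin{align*}
|\la\Xi u,a'_\fp(u)\ra|&\le\tfrac12\la\Xi u,u\ra+C\delta^2\|a'\|^2,\\
|\la[u,s],a'_\fk(u)\ra|&\le\tfrac12\la\Xi u,u\ra+C\|a'_\fk\|^2 .
\end{align*}
By \eqref{Eq:alpha}, the integrand is at least $-C\delta^2\|\alpha\|^2$. The inequality
follows for small $\delta$.

If $a'=0$, then $\Phi(z_0)^{-1}\Phi$ takes values in the connected group with Lie
algebra $\fc$, for any base point $z_0$. This group fixes $\Hy$ pointwise. So the
$\rho$-equivariant map $z\mapsto\Phi(z)z=\Phi(z_0)z$ is an isometry onto a translate of
$\Hy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:local}]
We first check that $h_0$ is the only $\rho_0$-equivariant minimizer in $N$. Take
$\Phi=1$, and suppose that $E(h)=E_0$. Equality in \eqref{Eq:Eh} and \eqref{Eq:basic}
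forces $s$ to be constant on the edges with $\ell_e=0$. On the other edges it forces
$\Xi u=0$ and $Z=u$, that is, $[u,s]=0$ and $\nabla_us=0$. So $Ds=0$ along $\wt X$. On
each component of $\wt X$, the section $s$ is thus a constant element of $\fg$ that
commutes with all the tangent vectors $u$. Since $f_*\pi_1(X)$ is not cyclic, the image
of the component is not contained in a geodesic. Two of its edges then meet in
independent directions, and these directions generate $\fs$. Hence
$s\in\fc\cap\fp=0$.

Choose one lift of each vertex. A $\rho$-equivariant map with geodesic edges is then
given by a point of $N^V$, where $V$ is the vertex set. Its energy is convex on $N^V$
and jointly continuous with $\rho$. Fix a ball in $N^V$ centered at $h_0$. For
$\rho=\rho_0$, the energy on the boundary sphere is strictly greater than at the center.
By compactness, the same holds for $\rho$ near $\rho_0$, and by convexity $\Ec(\rho)$ is
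then attained inside the ball. If the ball is small and $\rho$ is close enough to
$\rho_0$, this minimizer has $\|s\|\le\delta$, and also $\|a\|\le\delta$.
Proposition~\ref{Prop:tube} completes the proof.
\end{proof}

\section{Examples}\label{Sec:examples}

\subsection{Symmetric graphs and coverings}

The minimizers found in \cite{KT} include the regular polygon surfaces and the surfaces
tiled by triangles with angles $\pi/p,\pi/q,\pi/r$. By Theorem~\ref{Thm:main}, each of
them is also the unique minimizer among convex projective structures. When $p,q,r\ge3$,
the triangle group has nontrivial convex projective deformations, so symmetry alone
would not give this conclusion.

For another example, embed $X$ with disk complementary regions in a connected finite
covering of $S$ of degree at least two, and let $f$ be the projection to $S$. Then
$f_*\pi_1(X)$ is a proper subgroup of finite index. So $f$ weakly fills $S$, and
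Theorems~\ref{Thm:main} and~\ref{Thm:local} apply, although $f$ is not surjective on
fundamental groups.

\subsection{Delaunay graphs}

Let $V$ be an $\varepsilon$-net of $(S,\sigma_0)$, with $\varepsilon$ small. The Voronoi
cell of a point of $V$ contains the ball of radius $\varepsilon/2$ about it, and lies in
the ball of radius $\varepsilon$. The Delaunay graph $X\subset S$ has a geodesic edge $e$,
of length $\ell_e\in[\varepsilon,2\varepsilon]$, for each Voronoi side $e^*$. The side
$e^*$ is an interval $[t_e^-,t_e^+]$ of the perpendicular bisector of $e$, parametrized by
arc length from the midpoint of $e$. The canonical weights are
\begin{equation}\label{Eq:weights}
m_e=\frac{\tanh t_e^+-\tanh t_e^-}{\ell_e\cosh(\ell_e/2)}
=(1+O(\varepsilon^2))\,\frac{|e^*|}{\ell_e}.
\end{equation}
Here $m_e\ell_e$ is the Minkowski length of the dual edge of the polar polyhedral surface
used in \cite{Lam}. By \cite[Theorem 1.1]{Lam}, the inclusion $f=h_0:X\to(S,\sigma_0)$ is
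harmonic for these weights, and $\sigma_0$ minimizes $\Ec$ on $\Tc(S)$. So
Section~\ref{Sec:local} applies.

\begin{lemma}\label{Lem:stress}
For every continuous symmetric $2$-tensor $B$ on $S$, we have
$\int_XB(u,u)\,d\mu\to\int_S\tr B$ as $\varepsilon\to0$. In particular
$E_0\to2\Area(S)$.
\end{lemma}

\begin{proof}
On the cell of a vertex, use normal coordinates $y$ and freeze the coefficients of $B$.
Let $\nu$ be the outward normal. By the divergence theorem, up to errors
$o(\varepsilon^2)$,
\[
\int_{\rm cell}\tr B=\oint B(y,\nu)=\sum_e|e^*|\,B\big(\tfrac12\ell_eu_e+\tau_e,\,u_e\big).
\]
Here $u_e$ is the outward direction of $e$, and $\tau_e$ is the vector from the midpoint
of $e$ to the midpoint of $e^*$. For the adjacent cell, $\tau_e$ is the same and $u_e$ is
reversed, so the terms with $\tau_e$ cancel up to $o(\varepsilon^2)$. Summing over the
$O(\varepsilon^{-2})$ cells gives $\sum_e|e^*|\ell_eB(u_e,u_e)+o(1)$. The lemma follows
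from \eqref{Eq:weights}.
\end{proof}

The next lemma is a discrete form of the Courant-Lebesgue lemma.

\begin{lemma}\label{Lem:modulus}
Let $h:\wt X\to N$ be an equivariant harmonic map, for any representation. If $\eta>0$ is
small and $\varepsilon\le\eta/C$, then for every ball $U\subset\Hy$ of radius $\eta/2$,
\[
\big(\diam h(\wt X\cap U)\big)^2\le C\,E(h)/\log(1/\eta) .
\]
The constant $C$ depends only on $\sigma_0$.
\end{lemma}

\begin{proof}
We claim that two vertices at distance at most $10\varepsilon$ are joined by a path with
boundedly many edges, all of weight at least $c$. Consider the arcs equidistant from the
segment between them, at signed distances in $(-\varepsilon/4,\varepsilon/4)$. Each runs
from the first cell to the second, and only boundedly many Voronoi sides are nearby. So
the distances for which the arc meets a side shorter than $\kappa\varepsilon$ form a set
of measure at most $C\kappa\varepsilon$. For a small fixed $\kappa$, some arc avoids all
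such sides and all Voronoi vertices. The cells that it crosses give the required path, by
\eqref{Eq:weights}.

For $r\in[\eta,\sqrt\eta]$, let $A_r$ be the set of vertices within $2\varepsilon$ of the
circle of radius $r$ concentric with $U$. It has at most $Cr/\varepsilon$ elements, and in
angular order consecutive ones are at distance at most $10\varepsilon$. Let $d_e$ be the
length of $h_e$. The claim and the Cauchy-Schwarz inequality give
\[
(\diam h(A_r))^2\le\frac{Cr}{\varepsilon}\sum m_ed_e^2 ,
\]
where the sum is over the edges within $C\varepsilon$ of the circle. Each edge is counted
for $r$ in an interval of length at most $C\varepsilon$. Integrating against $dr/r$, we
find an $r$ with $(\diam h(A_r))^2\le CE(h)/\log(1/\eta)$.

Fix $p\in h(A_r)$. The function $d(p,\cdot)^2$ is convex on $N$, so by the balanced
condition its composition with $h$ is subharmonic on the vertices of $\wt X$. By the
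maximum principle, all vertices inside the circle are mapped into the ball about $p$ of
radius $\diam h(A_r)$. This ball is convex, so it also contains the images of the edges
between them.
\end{proof}

We need the following facts about a representation $\rho$ in the Hitchin component of
$\rho_0$, where $\rho_0$ is Fuchsian over $\sigma_0$. The image of $\rho$ lies in no proper
parabolic subgroup (see \cite[Theorem A]{BCGGO}). There is a $\rho$-equivariant harmonic
map $\Theta:\Hy\to N$ \cite{Cor}. Finally,
\begin{equation}\label{Eq:Hitchin}
\int_S|d\Theta|^2>2\Area(S)\qquad\text{unless $\rho$ is conjugate to $\rho_0$.}
\end{equation}
Indeed, by \cite{Hit} the component modulo conjugation is a vector space of holomorphic
differentials, with origin $\rho_0$. The energy is a proper moment map for a circle action
on it that fixes only the origin. For $\PSL_n(\R)$, a pointwise form of \eqref{Eq:Hitchin}
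is proved in \cite{Li}.

\begin{proof}[Proof of Theorem~\ref{Thm:Delaunay}]
Suppose that the theorem fails. Then there are Delaunay graphs $X_j$ with
$\varepsilon_j\to0$, and Hitchin representations $\rho_j$ not conjugate to $\rho_0$, such
that the energy of $\rho_j$ for $X_j$ is at most the energy $E_{0,j}$ of $\rho_0$. Write
$\mu_j$ for the measure $\mu$ of $X_j$.

The group $\rho_j(\Gamma)$ fixes no point at infinity of $N$, and $\wt X_j$ is connected.
So the energy is a proper function of the vertex positions, and there is a
$\rho_j$-equivariant harmonic map $h_j$. By Lemma~\ref{Lem:stress},
\[
E(h_j)\le E_{0,j}\to2\Area(S).
\]
Conjugate $\rho_j$ so that $h_j$ sends a vertex near a base point of $\Hy$ to a fixed point
of $N$. By Lemma~\ref{Lem:modulus} and the Arzel\`a-Ascoli argument, after passing to a
subsequence, $\rho_j$ converges to a Hitchin representation $\rho$, and $h_j$ converges
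uniformly on compact sets to a continuous $\rho$-equivariant map $h_\infty:\Hy\to N$.

We now identify $\rho$. Let $\Theta$ be its harmonic map. Choose smooth
$\rho_j$-equivariant maps $\Theta_j:\Hy\to N$ that converge to $\Theta$ in $C^2$ on compact
sets, and put $\xi_j=\exp_{\Theta_j}^{-1}h_j$ along $X_j$. The restriction of $\Theta_j$ to
$\wt X_j$ is balanced at each vertex, because the inclusion of $\wt X_j$ is balanced and
$d\Theta_j$ is linear. So the first variation of its energy has no vertex terms, and
convexity gives
\[
E(h_j)\ge\int|d\Theta_j(u)|^2\,d\mu_j-2\int\la\nabla d\Theta_j(u,u),\xi_j\ra\,d\mu_j .
\]
The fields $\xi_j$ converge uniformly, and $\tr\nabla d\Theta=0$. By
Lemma~\ref{Lem:stress}, the right-hand side tends to $\int_S|d\Theta|^2$. So
\eqref{Eq:Hitchin} shows that $\rho$ is conjugate to $\rho_0$, and we may assume that
$\rho=\rho_0$.

Define $a_j$ and $s_j$ for $(\rho_j,h_j)$ as in Section~\ref{Sec:lower}. Then
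$\|a_j\|\to0$, and $s_j$ converges uniformly to a continuous section $s_\infty$ of $\fp$
over $S$. Let $\Xi_\infty$ be the operator $\Xi$ of $s_\infty$. Passing to the limit in
\eqref{Eq:basic} with Lemma~\ref{Lem:stress}, we obtain
\[
\int_S\big(\la\Xi_\infty e_1,e_1\ra+\la\Xi_\infty e_2,e_2\ra\big)\le0 .
\]
So $s_\infty$ commutes with $e_1$ and $e_2$ at every point. It therefore lies in $\fc=0$,
and $\|s_j\|\to0$.

The constant $\delta$ in Proposition~\ref{Prop:tube} does not depend on the graph, so that
proposition applies for large $j$. Since $E(h_j)\le E_{0,j}$, it gives $a_j=a_j'=0$. Then
$\Phi$ is constant and $\rho_j$ is conjugate to $\rho_0$, a contradiction.
\end{proof}

\appendix

\section{The speed of a deformed edge}

We keep the notation of Section~\ref{Sec:local}. The following is a consequence of the
standard formula for the differential of the exponential map.

\begin{lemma}\label{Lem:speed}
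Let $z(t)$ be a geodesic of $\Hy$ with unit tangent vector $u$. Let $\Phi(t)$ be a path in
$G$, with $a=\Phi^{-1}\Phi'$, and let $s(t)\in\fp_{z(t)}$. Then the curve
$h=\Phi\exp(s)\cdot z$ satisfies
\[
|h'|\ge\big|\ad s\,\coth(\ad s)(u+a_\fp)-[s,a_\fk]+\nabla_us\big| .
\]
\end{lemma}

\begin{proof}
We have $z(t)=\exp(tu)z(0)$, and $\Ad\exp(tu)$ is the parallel transport of $\nabla$. We use
it to move $a$ and $s$ to $z(0)$, so that $\nabla_us$ becomes $s'$. Then $h=q\cdot z(0)$ with
$q=\Phi\exp(tu)\exp(s)$, and $|h'|=|(q^{-1}q')_\fp|$. Writing $T=\ad s$, we have
\[
q^{-1}q'=e^{-T}(u+a)+\frac{1-e^{-T}}{T}\,s' .
\]
Since $T$ exchanges $\fk$ and $\fp$,
\[
(q^{-1}q')_\fp=\frac{\sinh T}{T}\Big(T\coth T\,(u+a_\fp)-Ta_\fk+s'\Big).
\]
The operator $T$ is symmetric, so $\sinh T/T$ does not decrease norms.
\end{proof}

\end{document}
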